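# Matching Statistics in the Space of Any Macro Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

One of the main uses of the run-length compressed Burrows–Wheeler Transform (BWT) is to find the maximal exact matches between a pattern and a highly repetitive collection. Context adaptive BWTs were proposed as a way to lower the number of runs, and hence the size of the index. We show that the best size they can offer is attainable up to a constant factor, and can be beaten. If a text of length $n$ has a bidirectional macro scheme with $b$ phrases, there is an index of $O(b)$ words that computes, without access to the text, the matching statistics of any pattern of length $m$ in $O(m\operatorname{polylog} n)$ worst-case time. The smallest $b$ is at most proportional to the size of the Lempel–Ziv parse, to the size of every run-length grammar, and to the number of runs of every context adaptive BWT. It can be smaller than each of them by a logarithmic factor. The index comes from a more general result: for any string attractor of size $\gamma$, adding $O(\gamma)$ words to any representation that supports substring extraction is enough to compute matching statistics in near-linear time. This overhead is optimal.

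## 1 Introduction

The Burrows–Wheeler Transform [5] became a tool for indexing when Ferragina and Manzini showed how to search it in compressed form [13]. On highly repetitive collections, such as many genomes of one species, the transformed string has few runs of equal symbols, and the $r$-index [17] takes space proportional to their number.

A sequencing read often does not occur as a whole in such a collection. One therefore asks for its *matching statistics* [7]: for each position of the read, the longest string starting there that does occur. They give the maximal exact matches from which alignments are built [2, 28]. They also give the longest common substring with the collection, and the greedy parse of the read into substrings of the collection.

Giancarlo, Manzini, Restivo, Rosone and Sciortino [19] asked whether another transformation could compress better and still be searchable. They introduced the *context adaptive* BWTs, in which the order of the alphabet depends on the common prefix of the rotations being compared. For constant alphabets they showed how to find the one with the fewest runs. They present this minimum as a baseline, and do not obtain an index of that size. Behind their work lies a wider question: how small can a repetitive collection be made while it can still be searched efficiently?

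In this paper we give an answer for matching statistics in terms of *bidirectional macro schemes* [32], the general model of compression by copying substrings. Given a scheme with $b$ phrases, we build an index of $O(b)$ words that computes the matching statistics of a pattern of length $m$ in $O(m\operatorname{polylog} n)$ time. In particular, the index fits within the space of the LZ77 parse and within the space of the best context adaptive BWT. The published near-linear solutions that we know of all include a structure giving random access to the text, and no fast one is known within either of these bounds.

The difficulty is that we have $O(1)$ words for each phrase boundary, while a match through that boundary may end at any of logarithmically many length scales. We cannot store a pointer or a fingerprint for every scale. Nor can we read the text next to every candidate boundary, since this takes quadratic time. Instead, we describe the end of a match by its index in a list of branching points. The list is not stored: the query rebuilds it from the shorter suffixes of the pattern. The number of bits in the index is governed by the drop in the frequency of the matched string, and these drops add up to $O(\log n)$ over all scales.

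In Section 3 we turn a macro scheme into a transformation from which the text around each phrase boundary can be read sequentially. In Section 4 we use this kind of access to search all suffixes of a pattern among the suffixes that start at boundaries. In Section 5 we combine the results into matching statistics. Sections 4 and 5 use only the fact that the boundaries form a string attractor. They therefore show that $O(\gamma)$ extra words turn any representation supporting extraction into an index for matching statistics, where $\gamma$ is the size of any attractor. We prove that this overhead cannot be reduced in general.

## 2 Notation and background

The text $s[1..n]$ ends with a symbol \$ that occurs nowhere else. We use a RAM with words of $\Theta(\log n)$ bits, and each symbol fits in $O(1)$ words. Logarithms are binary, and $\tilde O(\cdot)$ hides a fixed power of $\log n$.

We extend $s$ to all integer positions by $s[j+n]=s[j]$. We write $s[i..j)$ for $s[i]\cdots s[j-1]$, and $s[i..]$ for the infinite string starting at $i$. A *factor* is a string of the form $s[i..j)$, and $\#(W)$ is the number of occurrences of $W$ that start in $[1,n]$. A *window* of a string is an interval of its positions; we also use the word for the string that it spells. The length of the longest common prefix of $U$ and $V$ is $\operatorname{lcp}(U,V)$.

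The pattern $x[1..m]$ does not contain \$, so its occurrences never wrap around. Its *matching statistics* give, for each $i$, the length of the longest prefix of $x[i..m]$ that is a factor, and the position of one occurrence of that prefix. We assume $m\le 2n$, since a longer pattern can be split into overlapping pieces.

**Example 1.** Let $s=aabaaabac$, with $c$ in the role of \$, and let $x=baabab$. The lengths in the matching statistics are $3,4,3,2,2,1$. The maximal exact matches are $baa$, $aaba$ and the final $ab$.

A *macro scheme* partitions $s[1..n]$ into phrases. Each phrase is either one explicit symbol or a copy of another window, called its source. Following the references from any position must lead to an explicit symbol.

An *attractor* is a set $\Gamma\subseteq[1,n]$ such that every nonempty substring of $s[1..n]$ has an occurrence containing a position of $\Gamma$ [23]. Necessarily $n\in\Gamma$. We call $\Gamma$ *readable* if, given $q\in\Gamma$ and $\ell\ge1$, we can obtain $s[q-\ell..q+\ell]$ in $\tilde O(\ell)$ time. Positions with this property are known as bookmarks [15].

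### 2.1 Known indexes for matching statistics

Let $r$ be the number of BWT runs, $z$ the number of LZ77 phrases, and $g$ the size of a run-length grammar for $s$. Let $\chi$ be the size of a smallest suffixient set [6], and $\delta$ the substring complexity [24]. The smallest macro scheme has size $O(\min\{r,z,g,\chi,\delta\log(2n/\delta)\})$ [24, 27, 30]. For Fibonacci words its size is constant, while $z$, $g$ and $\delta\log(2n/\delta)$ are $\Omega(\log n)$ [27].

Bannai, Gagie and I [2] compute matching statistics with $O(r)$ words and random access to the text. Their method is the basis of MONI [28]. Suffixient sets [6, 10] lower the first term to $O(\chi)$ words and still need random access. Gao [18] obtains time roughly quadratic in $m$ within $O(\delta\log(2n/\delta))$ words. Navarro [26] finds the maximal exact matches in $O(m^2\log^{\epsilon}n)$ time within $O(g)$ words, and in $O(m\log m\,(\log m+\log^\epsilon n))$ time within $O(\delta\log(2n/\delta))$ words.

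These methods do not give an index of $O(z)$ words. The LZ77 index of Kreft and Navarro [25] has that size, but its speed depends on the length of the reference chains. Such chains cannot in general be made short without increasing the number of phrases [31].

We use several existing ideas. The grid of left and right contexts is due to Kärkkäinen and Ukkonen [20]. Our anchors are a hashed version of the synchronizing sets of Kempa and Kociumaka [22]. Code lengths that telescope along a path are familiar from labeling schemes for trees [1]. Pairs of heavy paths were used for longest common substrings by Gagie, Gawrychowski and Nekrich [16].

### 2.2 Periods and anchors

Put $\Delta=\max\{8,\lceil\log n\rceil\}$ and $K=\lceil\log^5 n\rceil$. The *scales* are the numbers $\tau=\Delta,\Delta^2,\dots$ that do not exceed $n/3$. There are $O(\log n/\log\log n)$ of them. At scale $\tau$ we write $L=3\Delta\tau$, so that $L=\tilde O(\tau)$.

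The theorem of Fine and Wilf [14] implies the following.

> **(F)** If two windows with periods $p$ and $p'$ overlap in at least $p+p'$ positions, their union has period $\gcd(p,p')$.

A string is *$\tau$-periodic* if it has a period of at most $\tau/3$. A *$\tau$-run* is a $\tau$-periodic window of length at least $\tau$ that cannot be extended while keeping its smallest period $p$. Its *root* is the lexicographically least rotation of its first $p$ symbols. Every window of length at least $\tau$ inside the run has the same smallest period and the same root. The occurrences of the root in the run are congruent modulo $p$.

By (F), distinct $\tau$-runs overlap in fewer than $2\tau/3$ positions. Hence their starts, and also their ends, are more than $\tau/3$ apart, and each position lies in at most three of them. A string of length $m$ thus has $O(m/\tau)$ of them, of total length $O(m)$. They can be found in $\tilde O(m)$ time by computing all maximal repetitions [3].

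**Lemma 2.** *With $O(\log n)$ words we can specify, for every scale $\tau$, a set of strings of length $2\tau$, called anchors, with these properties.*

1. *No anchor is $\tau$-periodic, and every string of length at least $3\tau$ that is not $\tau$-periodic contains an anchor.*
2. *Every factor of length $3\tau$ contains $O(\log n)$ occurrences of anchors.*
3. *The occurrences of anchors in a string $y$ can be found in $\tilde O(|y|)$ time.*

*Proof.* Choose a Karp–Rabin fingerprint [21] modulo a prime $P=n^{O(1)}$ that separates distinct factors of the same length $\tau$, for every scale. Compose it with a random polynomial of degree $\Theta(\log n)$ modulo $P$, and call the result $h$.

A string of length $\tau$ is a *break* if it is not $\tau$-periodic, but its prefix or its suffix of length $\tau-1$ is. Give a string $W$ of length $\tau$ priority $\infty$ if it is $\tau$-periodic, priority $-1$ if it is a break, and priority $h(W)$ otherwise. A string of length $2\tau$ is an anchor if the least priority of its windows of length $\tau$ is finite and is attained by the first or the last of them. Property 3 follows from the maximal repetitions of $y$ and a sliding minimum.

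By (F), a string of length at least $\tau$ is $\tau$-periodic exactly when all its windows of length $\tau$ are. So no anchor is $\tau$-periodic. In a string of length at least $3\tau$ that is not $\tau$-periodic, take a window of least priority. It can be extended by $\tau$ symbols on at least one side, and the result is an anchor. This proves Property 1.

For Property 2, consider two breaks whose prefixes of length $\tau-1$ are $\tau$-periodic. They start more than $\tau/3-1$ apart, since otherwise (F) would make the first break $\tau$-periodic. The same holds for suffixes. Hence any $O(\tau)$ consecutive positions contain $O(1)$ starts of breaks.

Call $W$ *small* if $h(W)<CP(\log n)/\tau$, for a large constant $C$. Among the windows of length $\tau$ that start at $\lfloor\tau/3\rfloor+1$ consecutive positions of $s$, those that are not $\tau$-periodic are pairwise distinct. We apply the Chernoff bounds for limited independence [29] and a union bound over all positions and scales. With high probability, $O(\log n)$ of these distinct windows are small, and at least one is small if none of the $\lfloor\tau/3\rfloor+1$ windows is $\tau$-periodic. Fix such an $h$.

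If an anchor in $s$ contains a break, it begins or ends with one. Otherwise none of its windows of length $\tau$ is $\tau$-periodic, because a periodic window next to a nonperiodic one makes the latter a break. The anchor then begins or ends with a small window. Property 2 follows. ∎

We also need Property 2 for patterns, which are not factors as a whole.

> **(A)** In a string $y$, the windows of length $3\tau$ that are factors of $s$ contain $O((|y|/\tau)\log n)$ occurrences of anchors altogether.

To see this, consider those windows that start in a block of $\tau$ consecutive positions. An anchor contained in one of them is contained in the leftmost or in the rightmost, and Property 2 applies to both.

## 3 A transformation based on macro schemes

Reading the text through its references can take very long. We avoid this by arranging the rotations in an order derived from the macro scheme. The order is not a sorted one, but its analogue of the LF-map consists of few intervals, as in a run-length compressed BWT. This reverses the usual passage from BWT runs to a macro scheme [27].

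**Lemma 3.** *Given a macro scheme with $b$ phrases, there is a structure of $O(b)$ words that makes an attractor of size $b$ readable.*

*Proof.* Let $\Gamma$ consist of the last positions of the phrases. An occurrence that avoids $\Gamma$ lies inside a copied phrase and can be moved to the source. This process ends because references are acyclic. So $\Gamma$ is an attractor.

Join each copied position to the position to which it refers. The result is a forest on $[1,n]$, and all positions in one tree carry the same symbol. Call $j<n$ a *jump* of a permutation $f$ of $[1,n]$ if $f(j+1)\ne f(j)+1$. A composition of permutations has at most as many jumps as its factors have together.

The edges of one copied phrase have the form $\{j,j+d\}$, for $j\in[i,i+\ell)$ and some $d>0$. They form disjoint paths. Consider the permutation that sends each vertex to the next vertex of its path, sends the last vertex to the first, and fixes all other positions.

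- If $\ell\le d$, it exchanges $[i,i+\ell)$ and $[i+d,i+d+\ell)$.
- If $\ell>d$, it adds $d$ on $[i,i+\ell)$, and sends $j\in[i+\ell,i+\ell+d)$ to $i+((j-i)\bmod d)$.

In both cases it has at most four jumps. It is also a product of transpositions, one for each edge of the phrase.

Let $\theta$ be the composition of these permutations over all copied phrases. It has at most $4b$ jumps. It is a product of transpositions, one for each edge of a forest, so each transposition merges two different cycles. The cycles of $\theta$ are therefore the trees of the forest, as observed by Dénes [9].

List the cycles one after another in an array $A[1..n]$, so that $A[i+1]=\theta(A[i])$ within each cycle. Call the indices of $A$ rows. Let $\Psi(i)$ be the row containing the position that cyclically follows $A[i]$.

Suppose that $j=A[i]$ is smaller than $n$ and is not a jump of $\theta$, and that neither $j$ nor $j+1$ is listed last in its cycle. Then $A[i+1]+1=\theta(j)+1=\theta(j+1)$, and $\theta(j+1)$ is in the row following that of $j+1$. Hence
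$$\Psi(i+1)=\Psi(i)+1\qquad\text{and}\qquad s[A[i+1]]=s[A[i]].$$
There are at most $b$ cycles, so only $O(b)$ rows are exceptions. The rows thus split into $O(b)$ intervals, on each of which $\Psi$ is a translation and the symbol is constant.

We store these intervals, their images, their symbols, and the row of each position of $\Gamma$. A binary search evaluates $\Psi$, $\Psi^{-1}$ or the symbol of a row. We can therefore read in either direction from any $q\in\Gamma$ in $\tilde O(1)$ time per symbol. ∎

We next compare macro schemes with the transformations of [19]. A context adaptive BWT sorts the rotations of $s$, using for each pair an alphabet order determined by their longest common prefix, and outputs the last column. We need only the fact that the rows prefixed by any given string are consecutive.

Shibata and Bannai [30] proved the following. If $s$ is the only string of length $n$ that satisfies $e$ constraints, each equating two windows or fixing one symbol, then $s$ has a macro scheme with at most $4e$ phrases. The next proof adapts their argument for suffixient sets.

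**Lemma 4.** *If some context adaptive BWT of $s$ has $\rho$ runs, then $s$ has a macro scheme with at most $8\rho$ phrases.*

*Proof.* For every two adjacent rows with different last symbols, equate the two occurrences of their longest common prefix, if it is nonempty. Also fix one occurrence of each symbol. This gives at most $2\rho$ constraints.

Let $s'$ be a solution. We show, by downward induction on $|W|$, that $s'$ spells the same string at all occurrences in $s$ of any nonempty string $W$ without \$. It suffices to consider two adjacent rows prefixed by $W$. If their last symbols differ, one of the equations applies. Otherwise both occurrences are preceded by the same symbol $c$, which is not \$, and the induction hypothesis applies to $cW$. Taking $|W|=1$ gives $s'=s$. ∎

**Example 5.** Let $s$ be a shortest binary string containing all strings of length $k$, followed by \$. For every binary $W$ of length $k-1$, the rows prefixed by $W$ include two different last symbols. So every context adaptive BWT has at least $2^{k-1}=\Omega(n)$ runs. The LZ77 parse has only $O(n/\log n)$ phrases.

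## 4 Searching all suffixes of a pattern

In this section and the next, $\Gamma$ is a readable attractor of size $\gamma$. Until Theorem 15 we assume $\gamma\ge\log n$, so that we can store the description in Lemma 2. All structures are built both for the text and for its reversal.

A *cut* is a position $q\in[1,n]$ such that $q$ or its cyclic predecessor belongs to $\Gamma$. Let $Q$ be the set of cuts, so $|Q|\le2\gamma$. The attractor property gives:

> **(C)** Every factor of length at least two has an occurrence that contains both $q-1$ and $q$, for some $q\in Q$.

The *right string* of $q$ is $s[q..]$, and its *left string* is $s[q-1]s[q-2]\cdots$. We sort the right strings and the left strings. For each order we store the lcp values of adjacent strings, with a range minimum structure. We also store the grid having one point for each cut, whose coordinates are its two ranks. In $O(\gamma)$ words, the grid counts the points in a rectangle in $\tilde O(1)$ time and reports them in $\tilde O(1)$ time each [8].

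For $1\le t\le m+1$ and $q\in Q$, let $\operatorname{right}(t,q)=\operatorname{lcp}(x[t..m],s[q..])$. Let $\operatorname{left}(t,q)$ be the lcp of $x[t-1]\cdots x[1]$ and the left string of $q$.

The *right locus* of $t$ is the place of $x[t..m]$ among the sorted right strings, together with its lcp with its two neighbors. From the locus we obtain any value $\operatorname{right}(t,q)$ in $\tilde O(1)$ time. In the same time we obtain, for any $h$, the interval of cuts with $\operatorname{right}(t,q)\ge h$. Left loci are symmetric. Our goal in this section is to compute all loci in $\tilde O(m)$ time.

### 4.1 Seeds and their tables

Fix a scale $\tau$. A position $j$ is a *site* in either of two cases:

- $s[j-2\tau..j)$ is an anchor;
- $s[j-2\tau..j)$ is $\tau$-periodic and ends with its root, and $s[j..]$ does not begin with that root.

Each $\tau$-run has at most one site of the second kind, within $\tau/3$ of its end. Thus any $\tau$ consecutive positions contain $O(\log n)$ sites.

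An *item* is a pair $(q,j)$, where $q\in Q$, $j$ is a site, and $|j-q|\le L$. There are $O(\gamma\log^2n)$ items. The text within distance $O(L)$ of the site of an item can be read in $\tilde O(\tau)$ time.

**Definition 6.** For a cut $q$ we define an offset $d$ as follows.

- If $s[q..q+3\tau)$ is not $\tau$-periodic, $d$ is such that $s[q+d-2\tau..q+d)$ is its first anchor.
- Otherwise let $p$ be its smallest period, and let $\lambda$ be the length of the longest prefix of $s[q..]$ with period $p$. If $\lambda\ge L$, we call $q$ *flat* and define nothing more. If $\lambda<L$, then $d$ is the largest number not exceeding $\lambda$ such that $s[q..q+d)$ ends with the root.

For a cut that is not flat, $2\tau\le d<L$ and $q+d$ is a site. Its *class* is $\kappa=\lfloor\log\#(s[q..q+d))\rfloor$. Its *seed* is the shortest suffix $S$ of $s[q..q+d)$ with $|S|\ge2\tau$ and $\lfloor\log\#(S)\rfloor=\kappa$. Its *continuation* is $V_q=s[q+d..q+d+L)$.

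A seed either ends with an anchor, or is $\tau$-periodic and ends with its root. Since seeds are chosen as short as possible, we have:

> **(U)** At a fixed scale, the suffixes of any string include at most one seed of each class.

For a seed $S$, let $\mathcal V(S)$ be the set of strings $s[j..j+L)$, taken over all sites $j$ with $s[j-|S|..j)=S$. Put $E=|\mathcal V(S)|$. For a string $W$, let $\iota(S,W)$ be the number of items $(q,j)$ such that $S$ precedes $j$ and $s[j..]$ begins with $W$. Write $\iota(S)$ for this number when $W$ is empty.

Whether $j$ is a site depends only on the string $S\,s[j..j+L)$. So (C) shows that every member of $\mathcal V(S)$ arises from an item, and $E\le\iota(S)$.

An integer $i\ge0$ is a *branching depth* of a string $V$, relative to $S$, if $S\,V[1..i]$ is followed in $s$ by at least two different symbols. A string $V\in\mathcal V(S)$ has at most $E$ branching depths below $L$. Indeed, each such depth $i$ gives a factor $SV'$ with $|V'|=L$ and $\operatorname{lcp}(V,V')=i$. The string $V'$ is another member of $\mathcal V(S)$, unless $S$ is periodic and $V'$ begins with its root. This exception is possible for only one $i$.

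Sort $\mathcal V(S)$ lexicographically, and call the members of rank $K,2K,\dots$ *samples*. The *label* of $V\in\mathcal V(S)$ consists of its rank and, if $V$ is not a sample, at most two more numbers. For the nearest sample $W$ on each side of $V$, we record the index of $\operatorname{lcp}(V,W)$ in the increasing list of branching depths of $V$. All these numbers are at most $E$.

A seed with $E<K$ has no samples, and we store nothing for it. A seed with $E\ge K$ has a *table* containing:

1. an item for each sample, from which $S$ and the sample can be read;
2. the lcp values of consecutive samples, with a range minimum structure;
3. the labels of the $\lfloor E/K\rfloor$ members $V$ with the largest values of $\#(SV)$, in order of decreasing value;
4. the uncompacted trie of the *crowded* strings, which are the strings $W$ with $|W|<L$ and $\iota(S,W)\ge KL$, with a bit for each that tells whether $SW$ is followed by two different symbols.

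The tables are sorted by scale, then by class, then by reversed seed.

**Lemma 7.** *The tables of all scales take $O(\gamma)$ words.*

*Proof.* Parts 1–3 take $O(E/K)$ words. There are at most $\iota(S)/(KL)$ crowded strings of each length, so part 4 takes $O(\iota(S)/K)$ words. By (U), each item is counted for $O(\log n)$ seeds. One scale therefore takes $O(\gamma\log^3n/K)$ words. ∎

### 4.2 A code of $O(\log n)$ bits for each cut

**Lemma 8.** *We can store $O(\log n)$ bits for each cut $q$ that give, at every scale and in $\tilde O(1)$ time:*

- *whether $q$ is flat;*
- *if it is not, its class, and also $\lfloor d/p\rfloor$ in the periodic case;*
- *if it is not, the label of $V_q$, given the table of its seed when that table exists.*

*Proof.* We use Elias codes [12], which spend $O(1+\log a)$ bits on an integer $a\ge1$. Put $N_k=\#(s[q..q+\Delta^k))$. This sequence is nonincreasing and lies in $[1,n]$. We show that the scale $\tau=\Delta^k$ needs
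$$O\bigl(\log\log n+\log(N_k/N_{k+2})\bigr)\tag{1}$$
bits. The first terms add up to $O(\log n)$ because there are $O(\log n/\log\log n)$ scales. The second terms telescope to at most $2\log n$.

The class and a few flags take $O(\log\log n)$ bits. Since $d\ge\tau$ and $d+L\le\Delta^2\tau$, we have $\#(S)<2N_k$ and $\#(SV_q)\ge N_{k+2}$. Hence
$$R:=\frac{\#(S)}{\#(SV_q)}<\frac{2N_k}{N_{k+2}}.$$

Suppose $V_q$ has index $i$ when $\mathcal V(S)$ is ordered by decreasing $\#(SV)$. These frequencies add up to at most $\#(S)$, so $i\le R$. If $i\le\lfloor E/K\rfloor$, we store $i$, and the label is in the table. Otherwise $E<Ki\le KR$, and we store the label itself in $O(\log K+\log R)$ bits. Both cases satisfy (1).

Finally, consider the periodic case with $3\tau\le\lambda<L$. Each occurrence of $s[q..q+\lambda]$ contains occurrences of $s[q..q+\tau)$ at the offsets $0,p,\dots,\lfloor\tau/p\rfloor p$. Any one of these determines the occurrence that contains it, through the first position at which the period fails. Thus $N_k\ge(\tau/p)N_{k+2}$. It follows that $d/p<3\Delta N_k/N_{k+2}$, which also satisfies (1). ∎

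### 4.3 Lexicographic comparisons

We first compare suffixes of a pattern with right strings, without always finding the position of the mismatch.

**Lemma 9.** *Let $y$ be a string without \$, followed by a new symbol that is either smaller or larger than all others. Any $N$ queries $(t,q)$, each asking whether $s[q..]$ is smaller than $y[t..]$, can be answered one at a time in $\tilde O(|y|+N)$ total time.*

*Proof.* We compute the anchors and $\tau$-runs of $y$, with their roots, at every scale. A query first compares $3\Delta$ symbols directly. It then visits the scales in increasing order, and enters scale $\tau$ knowing that
$$y[t..t+3\tau)=s[q..q+3\tau).$$
It either finishes at that scale or establishes that $L$ symbols agree, which is the condition for entering the next one. A common prefix has length less than $n$, so the query finishes at some scale.

*Reduction to a continuation.* We can tell from $y$ which case of Definition 6 applies. In the first case, the anchors of $y$ give $d$.

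In the periodic case, the $\tau$-run of $y$ containing the window gives $p$ and the length $\lambda'$ of the longest prefix of $y[t..]$ with period $p$. If $q$ is not flat, the run also gives $d\bmod p$, so the code gives $d$. If $q$ is flat and $\lambda'\ge L$, the query moves to the next scale. If $q$ is flat and $\lambda'<L$, or if $q$ is not flat and $\lambda'<d$, the common prefix has length exactly $\lambda'$. The next symbol of $s$ is then $y[t+\lambda'-p]$, and the query finishes.

In all remaining cases $y[t..t+d)=s[q..q+d)$. Put $\pi=t+d$. We assign the query a string $Z$ and a *group*, as follows.

- In the periodic case with $\lambda'\ge d+p$, let $Z$ be the root. The group is given by $\tau$, the class, and the $\tau$-run of $y$. Here $y[\pi..]$ begins with $Z$ and $V_q$ does not.
- Otherwise let $Z=y[\pi..\pi+L)$, shortened if $y$ ends earlier. The group is given by $\tau$, the class, and $\pi$.

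It suffices to compare $V_q$ with $Z$. If they are equal, the query moves to the next scale. If not, their first mismatch is the one we seek. Note that $Z$ is never a proper prefix of a member of $\mathcal V(S)$.

All queries in a group have the same $Z$. Of any two of their strings $y[t..\pi)$, one is a suffix of the other, so by (U) they also have the same seed $S$.

There are $\tilde O(|y|/\tau)$ groups at scale $\tau$. Indeed, there are $O(\log n)$ classes. A position $\pi$ that names a group follows either an anchor counted in (A) or the last full root of a $\tau$-run of $y$. The other groups are named by $\tau$-runs. We may therefore spend $\tilde O(\tau)$ time on each group.

*Processing a group.* When a group is first used, we search among the tables of its scale and class for a seed that is a suffix of $y[t..\pi)$. By (U), a binary search finds the table of $S$ or shows that there is none. Another binary search finds the largest sample $W^-$ smaller than $Z$ and the smallest sample $W^+$ larger than $Z$, if they exist, and their lcp values with $Z$. These searches read $O(\log n)$ strings of length $O(L)$.

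Each query obtains the rank of $V_q$ from Lemma 8. If $V_q\le W^-$ or $V_q\ge W^+$, the rank decides the comparison. At most $2K$ ranks remain, also when there is no table. The first time one of them is requested, we read $V_q$ from the cut, compare it with $Z$, and remember the order and the lcp. This costs $\tilde O(\tau)$ for the whole group. All other work takes $\tilde O(1)$ time per query and scale. ∎

Running Lemma 9 with each of the two end symbols and using binary search, we obtain:

> **(R)** For a string without \$, the intervals of right strings prefixed by each of its suffixes can all be found in time $\tilde O$ of its length. The same holds for left strings and reversed prefixes.

### 4.4 Exact lengths of the matches

The procedure of Lemma 9 finds the length of the common prefix in every case but one: when it decides the comparison from the rank of $V_q$. We now treat that case, with $y$ equal to $x$ followed by an end symbol.

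Suppose $V_q\le W^-$; the other side is symmetric. Let $W$ be the smallest sample with $W\ge V_q$. Part 2 of the table gives $i=\operatorname{lcp}(W,Z)$. If $V_q=W$, this is the answer. Otherwise
$$\operatorname{lcp}(V_q,Z)=\min\{e,i\},\qquad\text{where } e=\operatorname{lcp}(V_q,W),$$
and the label tells us that $e$ is the $a$-th branching depth of $V_q$.

The strings $V_q$ and $Z$ agree on their first $\min\{e,i\}$ symbols, so they have the same branching depths up to that length. This gives the following rule.

> **(B)** If $Z$ has at least $a$ branching depths below $i$, then $\operatorname{lcp}(V_q,Z)$ is the $a$-th of them. Otherwise it is $i$.

**Example 10.** Ignore the actual values of $K$ and $L$. Suppose that a seed is followed by $aaaab$, $aaabb$ and $abaab$, with $V_q=aaaab$ and $W=aaabb$. The branching depths of $V_q$ are $1$ and $3$, and $e=3$, so the label stores $a=2$. For $Z=aaabc$ we have $i=4$, and rule (B) returns the second branching depth, $3$. For $Z=aabaa$ we have $i=2$. Only one branching depth lies below $2$, so the rule returns $2$.

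It remains to list the branching depths of $Z$. Let $i^*$ be the largest lcp of $Z$ with $W^-$ or $W^+$. Only the depths below $i^*$ are needed.

**Lemma 11.** *Suppose a group whose seed has a table is first used by a query at $t$. If the right loci of all $t'>t$ are known, the branching depths of $Z$ below $i^*$ can be listed in $\tilde O(\tau)$ time.*

*Proof.* Put $t_0=\pi-|S|$, so $t_0\ge t$. The window $x[t_0..\pi+i^*)$ equals $S\,Z[1..i^*]$. It is a factor, and its length is less than $2L$.

Following $Z$ in the trie of crowded strings settles every depth whose prefix is crowded. If any depths remain, let $j_0$ be the length of the shortest prefix of $Z$ that is not crowded.

A depth $j$ with $j_0\le j<i^*$ is branching exactly when $S\,Z[1..j]\,c$ is a factor for some $c\ne Z[j+1]$. By (C), this happens exactly when there are $t'$ and $q'\in Q$ such that
$$t_0<t'\le\pi+j,\qquad \operatorname{left}(t',q')\ge t'-t_0,\qquad \operatorname{right}(t',q')=\pi+j-t'.\tag{2}$$
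The inequality $t'>t_0$ is strict, so the right locus of $t'$ is already known.

Apply (R) to $x[t_0..\pi+i^*)$. In $\tilde O(\tau)$ time this gives, for every $t'$, the interval of cuts satisfying the condition on $\operatorname{left}$. For any $h$, one grid query then counts the cuts of that interval with $\operatorname{right}(t',q')\ge h$. Binary searches on $h$ find the values at which the count drops. We thus list all pairs $(t',j)$ with $j_0\le j<i^*$ for which (2) has a solution, in $\tilde O(1)$ time per pair and per value of $t'$.

To bound the number of pairs, choose a solution $q'$ for each, and put $v=q'+\pi-t'$. Then $|v-q'|\le L$, the seed $S$ precedes $v$, and $\operatorname{lcp}(s[v..],Z)=j$.

The position $v$ is a site unless $S$ is periodic and $s[v..]$ begins with its root. In that case $j$ equals the lcp of $Z$ and the root. This is a single value of $j$, and it accounts for fewer than $2L$ pairs.

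Every other pair gives an item $(q',v)$. The item determines $t'$ and then $j$, so these items are distinct. Since $j\ge j_0$, they are all counted by $\iota(S,Z[1..j_0])$, which is less than $KL$. Hence there are $O(KL)=\tilde O(\tau)$ pairs. ∎

**Theorem 12.** *Given a readable attractor of size $\gamma\ge\log n$, a structure of $O(\gamma)$ words computes all left and right loci of a pattern of length $m$ in $\tilde O(m)$ time.*

*Proof.* The space bound follows from Lemmas 7 and 8. We process $t=m+1,m,\dots,1$ in this order. The right locus of $t$ is found by a binary search with $O(\log n)$ queries of Lemma 9. All these queries share their groups.

When a group with a table is first used, we list its branching depths by Lemma 11. Rule (B) then supplies the missing lcp values. The extra cost is $\tilde O(\tau)$ per group, and so $\tilde O(m)$ per scale. Lemma 11 calls (R), which makes comparisons only and never calls Lemma 11, so there is no further recursion. Left loci are computed symmetrically. ∎

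## 5 Computing matching statistics

The *match* of a pair $(t,q)$ is the window
$$[\,t-\operatorname{left}(t,q),\ t+\operatorname{right}(t,q)\,)$$
of $x$. It is a factor, and we know where it occurs. By (C), every window of $x$ that is a factor of length at least two lies in the match of a pair $(t,q)$ for which the window contains both $t-1$ and $t$.

Given the loci, the cuts $q$ whose match at a fixed $t$ contains a fixed window form a rectangle of the grid. There may still be quadratically many relevant matches. We will enumerate them where they are few, and use stored answers where they are many.

To *report* a window means to output it together with an occurrence in $s$. Our aim is to report $\tilde O(m)$ windows so that every window of $x$ that is a factor lies in a reported one.

### 5.1 Windows containing an anchor

**Lemma 13.** *Fix a scale $\tau$. Suppose we know the loci of $x$, and which of its windows of length $3\tau$ are factors. With $O(\gamma\log^4n/K)$ additional words, we can report in $\tilde O(m)$ time a set of windows with the following property. Every window of $x$ that is a factor, has length in $[3\tau,L]$, and is not $\tau$-periodic lies in one of them.*

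*Proof.* *The structure.* The items of an anchor $A$ are the items $(q,j)$ with $s[j-2\tau..j)=A$. The *right text* of such an item is $s[j..j+L)$. Its *left text* consists of the $L$ symbols preceding this occurrence of $A$, read backwards.

If $A$ has at least $KL$ items, we store $A$ explicitly, together with two uncompacted tries. The left trie contains the strings that are prefixes of the left texts of at least $KL$ items of $A$. The right trie is defined symmetrically. Each trie has $O(1/K)$ nodes per item of $A$, by counting the nodes at each depth.

In each trie, join every internal node to a child with the most items. This partitions the trie into paths. Call the first node $u$ of a path a *head*, and let $H(u)$ be the string of the last node of that path. A head other than the root has at most half the items of its parent. Hence any string has $O(\log n)$ heads among its prefixes.

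For a left head $u$ and a right head $v$, consider the items whose left text begins with $u$ and whose right text begins with $v$. If there are at least $KL$ of them, associate with each the point
$$\bigl(\operatorname{lcp}(\text{left text},H(u)),\ \operatorname{lcp}(\text{right text},H(v))\bigr).$$
Store the list of distinct points that are maximal in the coordinatewise order, each with one item attaining it. The list has at most $L+1$ points. Every item is counted for $O(\log^2n)$ pairs of heads, so the lists take $O(\gamma\log^4n/K)$ words in total.

*The query.* We process each anchor $A=x[\pi-2\tau..\pi)$ that lies in a window of length $3\tau$ known to be a factor. By (A), there are $\tilde O(m/\tau)$ of them. We look up $A$ by binary search.

Let $x_{\rm left}$ be the string of up to $L$ symbols preceding the anchor in $x$, read backwards. Let $x_{\rm right}$ be the string of up to $L$ symbols following it. The *checkpoints* of $x_{\rm left}$ are those of its prefixes that are heads, together with its shortest prefix outside the left trie, if there is one. When $A$ is not stored, the only checkpoint is the empty string. The checkpoints of $x_{\rm right}$ are defined symmetrically.

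For each of the $O(\log^2n)$ pairs $(u,v)$ of checkpoints we do one of two things.

- Suppose a list is stored for $(u,v)$. For each point $(\alpha,\beta)$ in it, extend the anchor by $\min\{\alpha,\operatorname{lcp}(x_{\rm left},H(u))\}$ symbols to the left and by $\min\{\beta,\operatorname{lcp}(x_{\rm right},H(v))\}$ symbols to the right. Report this window. The stored item gives an occurrence.
- Otherwise, fewer than $KL$ items of $A$ have texts beginning with $u$ and $v$. For each $t\in[1,m+1]$ with $|t-\pi|\le L$, use the grid to list the cuts $q$ whose match contains $[\pi-2\tau-|u|,\ \pi+|v|)$. Report these matches. Each pair $(t,q)$ gives a different such item, namely $(q,q+\pi-t)$, so there are fewer than $KL$ pairs.

Either case takes $\tilde O(\tau)$ time, which gives $\tilde O(m)$ in total.

*Correctness.* Let $M$ be a window as in the statement. It contains an anchor by Lemma 2, and we process that anchor. By (C), $M$ lies in the match of a pair $(t,q)$ with $t\in M$. The corresponding item agrees with $x$ throughout $M$.

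Let $u$ and $v$ be the longest checkpoints that stay within $M$ on the two sides of the anchor. If no list is stored for $(u,v)$, the match of $(t,q)$ is reported.

Otherwise $u$ and $v$ are heads. The part of $M$ to the left of the anchor, read backwards, is then a prefix of $H(u)$, because leaving the path of $u$ would produce a longer checkpoint within $M$. The same holds on the right. Some stored point dominates the point of our item, and the window reported for it contains $M$. ∎

### 5.2 Periodic windows

**Lemma 14.** *Fix a scale $\tau$, and suppose we know the loci of $x$. With $O(\gamma/K)$ additional words, we can report in $\tilde O(m)$ time a set of windows with the following property. Every $\tau$-periodic window of $x$ that is a factor of length at least $3\tau$ lies in one of them.*

*Proof.* An *incidence* of a root $U$ is a pair consisting of a cut $q$ and a $\tau$-run of $s$ with root $U$ that contains $q-1$ or $q$. There are $O(\gamma)$ incidences over all roots.

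Let $p=|U|$. If $U$ has at least $Kp$ incidences, we store $U$. For each of its $p$ rotations we also store the length and a position of the longest factor that is a prefix of the infinite power of that rotation. This takes $O(\gamma/K)$ words in total.

Consider a $\tau$-run of $x$ with length $\ell$ and root $U$. We look up $U$ by binary search. If it is stored, then for each start in the run we report the stored longest factor for the corresponding rotation, shortened to the end of the run if necessary.

Otherwise, for each $t$ with $[t,t+\tau)$ inside the run, we list the cuts with $\operatorname{right}(t,q)\ge\tau$. For each $t$ with $[t-\tau,t)$ inside the run, we list those with $\operatorname{left}(t,q)\ge\tau$. We report all their matches.

Each listed pair gives an incidence of $U$. The incidence and the side determine $t$ modulo $p$. So there are at most $2Kp(\ell/p+1)=O(K\ell)$ pairs. By (C), a factor of length at least $3\tau$ inside the run has an occurrence crossing a cut. It has at least $\tau$ symbols on one side of that cut, so it lies in a reported match.

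The $\tau$-runs of $x$ have total length $O(m)$, which gives the time bound. ∎

### 5.3 The index

**Theorem 15.** *Let $\Gamma$ be a readable attractor of size $\gamma$. There is a structure of $O(\gamma)$ additional words that computes the matching statistics of any pattern of length $m$ in $O(m\operatorname{polylog} n)$ worst-case time.*

*Proof.* If $\gamma<\log n$, read the text within distance $m$ of every position of $\Gamma$. Join these strings with separators, and compute the matching statistics against the result with a suffix tree [7]. This takes $\tilde O(\gamma m)=\tilde O(m)$ time.

Otherwise, compute the loci by Theorem 12. Test every window of $x$ of length at most $3\Delta$, and report those that are factors. A single symbol is tested from its right locus. A longer window is tested with one grid query for each possible place of a cut. This takes $\tilde O(m)$ time.

Now visit the scales with $3\tau\le m$ in increasing order. On reaching scale $\tau$, every window that is a factor of length at most $3\tau$ lies in a reported window. We therefore know which windows of length $3\tau$ are factors. Lemmas 13 and 14 extend the guarantee to length $L=3\Delta\tau$, as the next scale requires.

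At the end, every window of $x$ that is a factor lies in a reported one. For each $i$, take the reported window that ends last among those starting at or before $i$. Its part from $i$ onwards, possibly empty, is the longest factor starting at $x[i]$. One sweep finds all these windows.

Lemmas 13 and 14 take $O(\gamma\log^5n/K)=O(\gamma)$ words over all scales. ∎

**Theorem 16.** *Given a macro scheme for $s$ with $b$ phrases, there is an index of $O(b)$ words that computes, without access to $s$, the matching statistics of any pattern of length $m$ in $O(m\operatorname{polylog} n)$ worst-case time. In particular, there are such indexes of $O(z)$ words, of $O(g)$ words, of $O(\chi)$ words, and of $O(\rho)$ words, where $\rho$ is the minimum number of runs over all context adaptive BWTs of $s$.*

*Proof.* Combine Lemma 3 and Theorem 15. The particular cases follow from Section 2.1 and Lemma 4. ∎

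Queries are deterministic, always correct, and use $\tilde O(m)$ working space. Given the scheme or the attractor, the structures can be built in expected polynomial time. The only random choices are those of Lemma 2, and their required properties can be checked directly.

We finish by showing that the overhead in Theorem 15 is necessary, even when the whole text can be read freely. The proof is a standard encoding argument.

**Theorem 17.** *Let $1\le k\le n-2$. Suppose that, for every text of length $n$ with an attractor of size at most $k+2$, a structure of $B$ bits allows a deterministic algorithm to compute the matching statistics of any one-symbol pattern while reading at most $T$ symbols of the text. Then*
$$B\ge k\log\frac{n-1}{e\,k\,(T+1)}.$$

*Proof.* Consider the texts in which each of the symbols $1,\dots,k$ occurs once, and all other symbols before \$ are $0$. There are $\binom{n-1}{k}k!$ of them. Each has an attractor formed by the $k+1$ unique symbols and the first position of a longest block of zeros.

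Run the $k$ queries $1,\dots,k$, and after each one read the position that it reports. This makes at most $k(T+1)$ reads. For each of the $k$ symbols, record the index of the first read that returns it. From the structure and this record we can replay all the queries and recover the text. Hence
$$2^B\binom{k(T+1)}{k}k!\ \ge\ \binom{n-1}{k}k!.$$
The inequalities $(a/k)^k\le\binom ak\le(ea/k)^k$ give the claim. ∎

For $T=\operatorname{polylog} n$ and $k\le n^{1-\epsilon}$, this is $\Omega(k)$ words.

## 6 Conclusions and future directions of research

Matching statistics can be computed in near-linear time within the space of any macro scheme. For this task, the minimum number of runs studied in [19] is thus a space bound that an index can meet, and Example 5 shows that an index can be asymptotically smaller. Random access to the text is not needed. It is enough to read outwards from the positions of an attractor.

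Several questions remain. The power of $\log n$ in the query time is large, and we have made no attempt to obtain a practical index. We report one occurrence of each maximal exact match, and we do not know how to list all occurrences of all of them in time near-linear in $m$ plus the size of the output. The pattern must be available in full, whereas backward search on the BWT consumes it one symbol at a time. Finally, the space in Theorem 16 depends on $b$ only through Lemma 3. A smaller structure that makes an attractor readable would, by Theorem 15, give a correspondingly smaller index.
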